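\documentclass[centertags,leqno,11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb C}\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathbb O}\newcommand{\HH}{\mathbb H}
\newcommand{\GL}{{\rm GL}}\newcommand{\SL}{{\rm SL}}
\newcommand{\PGL}{{\rm PGL}}\newcommand{\PSL}{{\rm PSL}}
\newcommand{\MC}{{\rm MC}}\newcommand{\g}{\mathfrak g}
\newcommand{\z}{\mathfrak z}\newcommand{\fB}{\mathfrak B}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}\DeclareMathOperator{\cl}{cl}
\newcommand{\J}{{\bf J}}\newcommand{\U}{{\bf U}}\newcommand{\W}{{\bf W}}
\newcommand{\bS}{{\bf S}}\newcommand{\T}{{\bf T}}\newcommand{\A}{{\bf A}}
\newcommand{\B}{{\bf B}}\newcommand{\R}{{\bf R}}
\renewcommand{\L}{\mathcal L}

\begin{document}
\title{The classification of rigid $G_2$-local systems}
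\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dettweiler and Reiter classified the $G_2$-local systems on the punctured projective line which are rigid in the orthogonal group. We classify all remaining irreducible local systems of rank $7$ which are rigid in $G_2$ itself. For every value of the eigenvalues we find their number and decide whether their monodromy is dense. We also show that the constructions which suffice in the orthogonally rigid case do not produce all of them.
\end{abstract}
\maketitle

\section{Introduction}

The group $G=G_2(\CC)$ of automorphisms of the complex octonions acts irreducibly on the $7$-dimensional space $V$ of imaginary octonions. Let $\L$ be an irreducible local system of rank $7$ on a punctured projective line, with monodromy tuple $(g_1,\dots,g_\nu)\in G^\nu$, where $g_1\cdots g_\nu=1$ and all $g_i\ne1$. It is called {\it $G_2$-rigid} if the conjugacy classes $\cl(g_i)\subset G$ satisfy
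\begin{equation}\label{rigid}
\sum_{i=1}^\nu\dim\cl(g_i)=2\dim G=28 .
\end{equation}
This means that the parabolic cohomology with values in $\g={\rm Lie}(G)$ vanishes. Since $\mathfrak{so}_7=\g\oplus V$, {\it orthogonal rigidity} is the stronger condition that the parabolic cohomology of $\L$ itself vanishes as well.

Katz \cite{Katz} constructed all $\GL_n$-rigid local systems from rank one by middle convolutions $\MC_\chi$ and rank one twists. Dettweiler and Reiter determined those with monodromy dense in $G_2$ in \cite{DR10}. In \cite{DR} they classified the orthogonally rigid ones and constructed them by adding tensor operations and pullbacks to Katz' operations. That other $G_2$-rigid local systems should be understood was already the motivation of \cite{DR06}, following a question of Deligne. We remove the hypothesis of orthogonal rigidity from the classification (Thm.~\ref{main}):

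\begin{thm}
An irreducible $G_2$-rigid local system which is not orthogonally rigid has three or four singular points and belongs to one of the eleven types listed in Thm.~\ref{main}. All eleven occur, two of them in families with three parameters. The number of such local systems with given local monodromy is at most $3$, and is given in Thm.~\ref{main} for all eigenvalues. The monodromy group is Zariski dense in $G_2$, apart from eight cases where it is finite and four where it is dense in $\PGL_2$.
\end{thm}

Together with \cite[Thm.~5.1]{DR}, this classifies all irreducible $G_2$-rigid local systems. The quasi-unipotent ones are integral by Klevdal and Patrikis \cite{KP} and motivic by F\ae rgeman \cite{Fae}. These two general theorems do not say which rigid local systems exist.

Middle convolution does not lower the rank of most of the new systems, so we solve the equation $g_1\cdots g_\nu=1$ directly, using octonions and normal forms relative to a parabolic subgroup. Two of the six cases rest on earlier work. The case $Q_4$ uses three counts from \cite{DR10,DR}. The case $Q_5$ is deduced from formulas of Boalch and Paluba \cite{BP}, who studied the corresponding two-dimensional character varieties. The use of the invariants of three vectors, and the triple cover \eqref{cubic}, also go back to \cite{BP}.

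The construction of \cite{DR} does not extend as it stands. We prove in Thm.~\ref{limits} that one of the new systems cannot be reached if tensor operations and pullbacks are used only in rank $\le7$, as they are in \cite{DR}, whatever middle convolutions are applied in between. Others cannot be reached without pullbacks, even in unbounded rank. We do not know whether every $G_2$-rigid local system can be reached when all these operations are allowed together in unbounded rank.

\section{Preliminaries on octonions}

Write $\OO=\CC\oplus V$. Let $(\,,)$ be the form with $v^2=-(v,v)$, let $v\times v'$ be the imaginary part of $vv'$, and put $\varphi(v,v',v'')=(v\times v',v'')$. Let $\omega$ be a primitive third root of unity. We recall some standard facts, cf.~\cite{Asch}.

A {\it null line} is an isotropic line in $V$. A {\it special plane} is a plane on which $\times$ vanishes. For a null line $\ell$, the space $I(\ell)=\{y\mid \ell\times y=0\}$ is isotropic of dimension $3$. If $\ell_1\perp\ell_2$, then $I(\ell_1)\cap I(\ell_2)$ is nonzero and contains $\ell_1\times\ell_2$. A special plane orthogonal to $\ell$ meets $I(\ell)$. The group $G$ is transitive on pairs of non-orthogonal null lines. A subgroup of $G$ which is reducible on $V$ stabilizes
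\begin{equation}\label{red}
\text{a null line, a special plane, a non-isotropic line, or a quaternion subalgebra.}
\end{equation}

The stabilizer of a unit vector $v$ is $\SL_3$, and that of $\CC v$ is $\SL_3.2$. The centre of $\SL_3$ is generated by
\[ w_v(y)=-\tfrac12y+\tfrac32(v,y)v+\tfrac{\sqrt3}2\,v\times y, \]
which is conjugation by $(1+\sqrt3v)/2$. The eigenspaces of $w_v$ for $\omega^{\pm1}$ are the standard module of $\SL_3$ and its dual. They contain no special plane. Nonzero vectors $\alpha,\beta$ in different eigenspaces span a special plane if $(\alpha,\beta)=0$.

For a quaternion subalgebra $\HH$ write $\OO=\HH\oplus\HH j$, with
\[(h+kj)(h'+k'j)=(hh'-\bar k'k)+(k'h+k\bar h')j.\]
The stabilizer of $\HH$ is the centralizer of an involution. It has the form $\SL(E)\cdot\SL(F)$ with $\dim E=\dim F=2$, and
\[ V=S^2F\oplus E\otimes F,\qquad \g=\mathfrak{sl}(E)\oplus\mathfrak{sl}(F)\oplus E\otimes S^3F. \]
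Here $S^2F=\HH\cap V$, and $\SL(E)$ consists of the maps $h+kj\mapsto h+(\alpha k)j$ with $\alpha\bar\alpha=1$. The elements $w_v$ of this stabilizer are those with $v\in\HH$, and they lie in $\SL(F)$.

\begin{lem}\label{three}
For $v_1,v_2,v_3\in V$ put $\delta=\det((v_i,v_j))-\varphi(v_1,v_2,v_3)^2$.
\begin{enumerate}
\item The $v_i$ generate $\OO$ if and only if $\delta\neq0$. In this case the cross product and the associator give $V\simeq S\oplus\Lambda^2S\oplus\Lambda^3S$, where $S$ is the span of the $v_i$.
\item The seven numbers $(v_i,v_j)$, $\varphi(v_1,v_2,v_3)$ can be prescribed arbitrarily. If $\delta\ne0$, they determine the triple up to a unique element of $G$.
\item A subgroup $\Gamma\ni w_v$ of $G$ is irreducible if and only if $\Gamma v$ generates $\OO$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that $v_1,v_2$ generate a quaternion algebra $\HH$, and let $m$ be the component of $v_3$ in $\HH^\perp$. Then $\delta$ is $(m,m)$ times the Gram determinant of $v_1,v_2$. The seven vectors $v_i$, $v_i\times v_j$, $(v_1v_2)v_3-v_1(v_2v_3)$ have Gram determinant $4\delta^4$. If $\delta=0$, they lie in the proper subalgebra $\HH+\HH m$. Such triples are dense in $V^3$ and in $\{\delta=0\}$, which gives (1).

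By Schwarz \cite{Sch}, the seven functions in (2) freely generate $\CC[V^3]^G$. If $\delta\ne0$, all stabilizers in a fibre of the quotient map are trivial. So all orbits in the fibre are closed, and there is only one.

The span of $\Gamma v$ is stable under all $w_{\gamma v}$, hence closed under $\times$. A $\Gamma$-stable subspace either contains $v$ or is orthogonal to it. This gives (3).
\end{proof}

\section{Jordan forms in $G_2$ and a parabolic subgroup}

The conjugacy classes of $G$ are determined by their Jordan forms and are stable under inversion. We group the nontrivial ones, listed in \cite[\S3]{DR}, as follows. Here $\J(k)$ is a unipotent Jordan block of size $k$. Throughout, $\tau(x)=x+x^{-1}$.
\[
\begin{array}{|l|l|c|c|}\hline
\text{class}&\text{Jordan form}&\dim&\rk(g-1)\\\hline
\U&(\J(2),\J(2),1_3)&6&2\\
\W&(\omega1_3,\omega^{-1}1_3,1)&6&6\\
\bS&(\J(3),\J(2),\J(2))&8&4\\
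\T&(-1_4,1_3)&8&4\\\hline
\A(z),\ z^2\ne1&(z1_2,z^{-1}1_2,1_3)&10&4\\
\A(-1)&(-\J(2),-\J(2),1_3)&10&4\\
\A(1)&(\J(3),\J(3),1)&10&4\\\hline
\B(x),\ x^2\ne1\ne x^3&(x1_2,x^{-1}1_2,x^2,x^{-2},1)&10&6\\
\B(-1)&(-\J(2),-\J(2),\J(3))&10&6\\
\B(\omega^{\pm1})&(\omega\J(2),\omega^{-1}\J(2),\omega,\omega^{-1},1)&10&6\\\hline
\R(y),\ y_1y_2y_3=1&\text{regular, eigenvalues }1,y_1^{\pm1},y_2^{\pm1},y_3^{\pm1}&12&6\\\hline
\end{array}
\]
The symbol $\B(x)$ always implies $x\neq1$. The class $\W$ consists of the $w_v$. The class $\bS$ does not meet $\SL_3.2$. Elements of $\U$ or $\B(x)$ in $\SL_3$ have a two-dimensional eigenspace on $\CC^3$, so any two of them have a common null eigenline.

Fix a symplectic form $[\,,]$ on $E$ and a basis $\xi,\eta$ of $F$, scaled so that $(\xi^2,\eta^2)=-2$, $(\xi\eta,\xi\eta)=1$ and $(a\xi,a'\eta)=2[a,a']$ for $a,a'\in E$. Then $I(\xi^2)=\CC\xi^2+E\xi$, and $I(a\eta)$ is spanned by $a\eta,a\xi,\eta^2$. The special planes meeting both $I(\xi^2)$ and $I(\eta^2)$ are the planes $aF$.

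Let $N(\ell)$ be the unipotent radical of the stabilizer of a null line $\ell$. Then $N=N(\CC\xi^2)$ consists of the maps $n=n(p,r,q)$, with $p,q\in E$ and $r\in\CC$, which fix $\xi^2$ and satisfy
\begin{equation}\label{N}
\begin{aligned}
n(a\xi)&=a\xi-[p,a]\xi^2,\qquad n(\xi\eta)=\xi\eta-p\xi+r\xi^2,\\
n(a\eta)&=a\eta+2[p,a]\xi\eta+(ra-[p,a]p)\xi+[q+rp,a]\xi^2,\\
n(\eta^2)&=\eta^2+p\eta+2r\xi\eta+q\xi+D\xi^2,\qquad \kappa:=[p,q],\quad D:=r^2-\kappa .
\end{aligned}
\end{equation}
The group $N$ is simply transitive on the null lines not orthogonal to $\xi^2$. The stabilizer of $\CC\xi^2$ and $\CC\eta^2$ is $\GL(E)$, and $l\in\GL(E)$ sends $(p,r,q)$ to $(lp,\det l\cdot r,\det l\cdot lq)$. Its centre consists of the elements $d(x):\xi\mapsto x\xi,\ \eta\mapsto x^{-1}\eta$ of $\SL(F)$. Let $\sigma\in\SL(F)$ be given by $\xi\mapsto\eta$, $\eta\mapsto-\xi$.

The ratio $r^2/D$ is a symmetric invariant of the lines through $e_1=\xi^2$, $e_2=\eta^2$, $e_3=n\eta^2$. Indeed, it is a constant multiple of $\varphi(e_1,e_2,e_3)^2/\prod_{i<j}(e_i,e_j)$.

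If $p\ne0$, then \eqref{N} gives
\begin{equation}\label{unip}
\im(n-1)^2\subset\CC p\xi+\CC\xi^2,\qquad n\in\bS\ \text{ if }3r^2=4\kappa,\qquad n\in\A(1)\ \text{ otherwise.}
\end{equation}
The $n(0,0,q)$ with $q\ne0$ are the elements $u\in\U$ with $\xi^2\in\im(u-1)$. The $n(0,r,q)$ with $r\ne0$ are the elements $s\in\bS$ whose line $e_s:=\im(s-1)^2$ is $\CC\xi^2$. So every $s\in\bS$ acts trivially on $I(e_s)$, and a null line $\ell$ satisfies $\ell\perp s\ell$ if and only if $\ell\perp e_s$.

Let $\fB(x,\ell)$ be the set of elements acting as $x^2$ on $\ell$ and as $x$ on $I(\ell)/\ell$. They preserve every subspace between $\ell$ and $I(\ell)$. We have $\fB(x,\CC\xi^2)=Nd(x)$. For $x\ne1$, an element $b$ of this coset is $N$-conjugate to $d(x)$, to $d(-1)n(0,r,0)$ or to $d(\omega^{\pm1})n(0,0,q)$. So $b\in\B(x)$ unless $b\in\T\cup\W$.

For $b\in\B(x)$, these forms show that there are unique lines $\ell,\ell'$ with
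\[ b\in\fB(x,\ell)\cap\fB(x^{-1},\ell'). \]
In the three cases $\ell'$ is spanned by $\eta^2$, $\xi^2$ and $q\xi$. The operator $\Theta=(b-x^2)(b-x)(b-1)(b-x^{-1})$ kills $\ell^\perp$. It has image $\ell'$ if $b\in\B(x)$ and $x^2\ne-1$, and it is zero if $b\in\T\cup\W$. This, together with the formula for $\ell'$ in the next proof, shows that $\ell'$ depends continuously on $(b,\ell)$.

\begin{lem}\label{lines}
Let $b\in\fB(x,\ell)$ with $x\ne1$.
\begin{enumerate}
\item Let $b\in\B(x)$. A $b$-stable isotropic subspace not orthogonal to $\ell$ contains $\ell'$. Every null eigenline of $b$ lies in $I(\ell)$ or in $I(\ell')$.
\item Let $b=n(p,r,q)d(x)$. Then $b\in\B(x)$ and $\ell'\not\perp\eta^2$ if and only if $r^2\ne(\tau(x)+2)D$. Likewise, $b\in\B(x)$ and $\ell'\not\perp\xi^2+\xi\eta+\eta^2$ if and only if
\[ \Delta:=(1+x+x^2)\big((1-x^2)^2-(1-x^2)r+r^2\big)-(1+x)^2\kappa\ne0. \]
\item If $m$ is a null vector with $m\times bm=0$, then $\CC m+\CC bm$ is $b$-stable.
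\end{enumerate}
\end{lem}

\begin{proof}
(1) The first claim follows by applying $\Theta$ if $x^2\ne-1$. If $x^2=-1$, then $\ell,\ell'$ are the two null lines in the $(-1)$-eigenspace, and it is also clear. The second claim is read off from the three forms above.

(2) If $x^2\ne1\ne x^3$, solving for the fixed line shows that $\ell'$ is spanned by $y'=n(p_0,r_0,q_0)\eta^2$ with
\[ p_0=\frac p{1-x},\qquad r_0=\frac r{1-x^2},\qquad [p_0,q_0]=\frac{\kappa}{(1-x)(1-x^3)}. \]
This proves both claims for such $x$. Moreover $\Theta\eta^2=x^{-8}\prod_{i=1}^4(1-x^i)\,y'$. So the products of $\Theta\eta^2$ with $\eta^2$ and with $\xi^2+\xi\eta+\eta^2$ are $-2x^{-8}(1+x^2)(1-x)^2$ times $(1+x)^2D-xr^2$ and $\Delta$, respectively. These identities extend to $x=-1,\omega^{\pm1}$ and prove the claims there.

(3) If $m\in I(\ell)$, this is clear. Otherwise we may take $\ell=\CC\xi^2$, $b=n(p,r,q)d(x)$ and $m=\eta^2$ or $m=a\eta$. In the first case $bm\in I(m)$ forces $r=0$ and $q=0$, and $b$ preserves $\CC\eta^2+\CC p\eta$. In the second it forces $[p,a]=[q,a]=0$, and $b$ preserves $aF$.
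\end{proof}

\section{The possible cases}

\begin{lem}[Scott \cite{Scott}]\label{scott}
Let $g_1\cdots g_\nu=1$ in $G$ and $\Gamma=\langle g_1,\dots,g_\nu\rangle$. Then
\[ \sum\dim\cl(g_i)\ge28-2\dim\g^\Gamma,\qquad \sum\rk(g_i-1)\ge14-2\dim V^\Gamma. \]
\end{lem}

An irreducible $\Gamma$ has trivial centralizer in $G$, so $\g^\Gamma=0$. Since $\Lambda^3V\simeq V\oplus S^2V$, its only invariant $3$-forms are the multiples of $\varphi$. Hence isomorphism classes of our local systems correspond to $G$-conjugacy classes of tuples. By the braid group action, their number does not depend on the order of the classes $\cl(g_i)$.

The parabolic cohomology of $\L$ has dimension $h=\sum\rk(g_i-1)-14$. So $h<0$ is impossible, and $h=0$ is the orthogonally rigid case. The class dimensions allowed by \eqref{rigid} are $(6,10,12)$, $(8,8,12)$, $(8,10,10)$, $(6,6,6,10)$ and $(6,6,8,8)$. The tuples with $h>0$ are as follows, where ${\bf X},{\bf X}'\in\{\bS,\T\}$.
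\[
\begin{array}{|c|l|c|}\hline
\text{case}&\text{classes}&h\\\hline
Q_1&(\W,\A,\R)&2\\
Q_2&(\W,\B,\R)&4\\
Q_3&({\bf X},\B,\B)&2\\
Q_4&(\U,\W,\U,\B),\ (\U,\W,\W,\A),\ (\U,\W,\W,\B),\ (\U,\W,{\bf X},{\bf X}')&2,4,6,2\\
Q_5&(\W,\W,\W,\A),\ (\W,\W,\W,\B)&8,10\\
Q_6&(\W,\W,{\bf X},{\bf X}')&6\\\hline
\end{array}
\]

\section{The main result}

A {\it lift} of $y$ is a triple $Y=(Y_1,Y_2,Y_3)$ with product $1$ such that $\R(y)=\R(Y_2/Y_3,Y_3/Y_1,Y_1/Y_2)$. Lifts are taken up to permutation and simultaneous inversion. There are at most three.

\begin{thm}\label{main}
Fix the singular points. The irreducible $G_2$-rigid local systems which are not orthogonally rigid are exactly the following, where $\#$ is the number of isomorphism classes.
{\small\[
\begin{array}{c|l|l|l}
&\text{local monodromy}&\text{conditions}&\#\\\hline
Q_1&\W,\A(z),\R(y)&z\ne y_i/y_j\text{ for all }i\ne j&1\\\hline
Q_2&\W,\B(x),\R(y)&Y\text{ a lift of }y,\ \text{ all }\tau(Y_i)\notin\{-1,\tau(x)\}&1\text{ for each }Y\\\hline
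Q_3&\T,\B(x_1),\B(x_2)&\tau(x_1),\tau(x_2)\ne1,\quad\tau(x_1)+\tau(x_2)\ne0&1\\
&\bS,\B(x_1),\B(x_2)&\zeta^2=x_2/x_1,\quad\tau(\zeta),\tau(-x_1\zeta)\notin\{1,2\}&1\text{ for each }\zeta\\\hline
Q_4&\U,\W,\U,\B(x)&x^3\ne1&3\\
&\U,\W,\W,\A(z)&z\ne1&3\\
&\U,\W,\T,\bS&&3\\
&\U,\W,\bS,\bS&&3\\\hline
Q_5&\W,\W,\W,\A(z)&t^3-3t=\tau(z),\quad t\ne\pm1&1\text{ for each }t\\
&\W,\W,\W,\B(x)&x^3\ne1&3\\\hline
Q_6&\W,\W,\T,\bS&&2
\end{array}
\]}
Write $(a,b,c)_n$ for $(e^{2\pi ia/n},e^{2\pi ib/n},e^{2\pi ic/n})$. The monodromy group is Zariski dense in $G_2$ with the following exceptions.
\begin{enumerate}
\item It is finite in these cases:
\begin{itemize}
\item $Q_1$ with $\tau(z)=0$, $y=(1,2,3)_6$, or with $\tau(z)=-1$, $y=(1,2,4)_7,\ (1,3,4)_8,\ (1,4,7)_{12}$;
\item $Q_2$ with $\tau(x)\in\{0,1\}$, $Y=(1,2,4)_7$, or with $\tau(x)=1$, $Y=(1,2,5)_8$;
\item the first line of $Q_5$ with $t=0$.
\end{itemize}
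\item It is dense in the principal $\PGL_2$ in the first line of $Q_3$, if $x_1,x_2$ have orders $4$ and $5$ (in either order), or if $x_2=x_1^{\pm1}$ has order $5$.
\end{enumerate}
\end{thm}

We treat the six cases in the following subsections, and the exceptions in the Appendix. The group generated by a tuple is denoted by $\Gamma$. We use that $\tr g$ and $\tr g^2$ freely generate the algebra of regular class functions on $G$.

\subsection{The case $Q_1$}
Let $a\in\A(z)$, $c=\tau(z)$, $g=w_va$ and $v_i=a^iv$. Put
\[ M=\tfrac32\big((v_0,v_1)-1\big),\qquad K=\tfrac{3\sqrt3}2\varphi(v_0,v_1,v_2). \]
Since $(a-1)(a^2-ca+1)=0$, we have
\begin{equation}\label{gram}
(v_0,v_1)=(v_1,v_2)=1+\tfrac23M,\quad (v_0,v_2)=1+\tfrac23(c+2)M,\quad v_3=v_0+(c+1)(v_2-v_1).
\end{equation}
We claim that
\begin{equation}\label{trA}
\tr g=M-c,\qquad\tr g^2=M^2+(c+2)M+2-c^2+K.
\end{equation}
By continuity we may assume $z\ne1$. Then $a$ is the element of some $\SL(E)$ given by a unit quaternion $\alpha$ with $\alpha+\bar\alpha=c$. Write $v=h+mj$. Then $M=\frac34(c-2)(m,m)$ and $\varphi(v_0,v_1,v_2)=(c-2)(\alpha mh,m)$. The operator $a-1$ vanishes on $\HH$, and $(\alpha-1)^2=(c-2)\alpha$. The compression of $w_v^{\pm1}$ to $\HH j$ is $k\mapsto\frac12k(-1\pm\sqrt3h)+\frac32(k,m)m$. Hence
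\[ \tr\big(w_v^{\pm1}(a-1)\big)=M-c+2,\qquad \tr\big((w_v(a-1))^2\big)=M^2+cM-c(c-2)+K, \]
and \eqref{trA} follows from $\tr w_v^{\pm1}=-2$.

Let $1,y_i^{\pm1}$ be the eigenvalues of $g$. Then
\begin{equation}\label{wallA}
\tfrac{27}4\,\delta(v_0,v_1,v_2)=(c+2)M^2(4M-3c+6)-K^2=4\prod_{i<j}\big(c-\tau(y_i/y_j)\big).
\end{equation}
The first equality follows from \eqref{gram}, the second by substituting \eqref{trA}. The algebra generated by $v_0,v_1,v_2$ is $\Gamma$-stable. By Lemma~\ref{three}, $\Gamma$ is therefore irreducible if and only if \eqref{wallA} is nonzero. In this case $z$ and $y$ determine $(v_0,v_1,v_2)$ up to $G$, and hence determine $(w_v,a)$.

Conversely, let $z,y$ make \eqref{wallA} nonzero. Define $M,K$ by \eqref{trA}, choose unit vectors $v_0,v_1,v_2$ with the corresponding invariants, and define $v_3$ by \eqref{gram}. The triple $(v_1,v_2,v_3)$ has the same invariants, so some $a\in G$ maps each $v_i$ to $v_{i+1}$. By Lemma~\ref{three}(1), $a\in\A(z)$. The element $w_va$ has the required eigenvalues and is regular by Lemma~\ref{scott}.

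\subsection{The case $Q_2$}
Let $w=w_v$ and $b\in\fB(x,\ell)$. If $\ell\perp v$, then $\ell+w\ell$ is a $w$-stable null line or special plane containing $\ell$, so $\Gamma$ is reducible. The same applies to $\ell'$.

Let $\ell\not\perp v$. Then $\ell$ and $v$ generate a quaternion algebra. We can arrange, uniquely up to $\SL(E)$, that $\ell=\CC\xi^2$, $w\in\SL(F)$ and $w\xi=\eta$. Thus
\[ w=\sigma\,n(0,-1,0),\qquad v\in\CC(\xi^2+\xi\eta+\eta^2),\qquad b=n(p,r,q)d(x). \]
Put $\rho=(r-1)/x$ and $k=\kappa/x^2$. Conjugation by $d(\sqrt x)$ takes $g=wb$ to $\sigma n(p',\rho,q')$ with $[p',q']=k$. So \eqref{N} gives
\begin{equation}\label{cubic}
\tr g=\rho^2+2\rho-1-k,\qquad \tr g^2=(\rho^2-k)^2-2\rho^2-1+2k\rho .
\end{equation}
The polynomials
\[ C(T)=(T+1)(T^2+\rho T+\rho^2-3)-k(T+2) \]
are the monic cubics whose roots satisfy $\sum c_i^2-c_1c_2c_3=4$. These are the polynomials $\prod(T-\tau(Y_i))$ with $Y_1Y_2Y_3=1$. Using $\tau(Y_1/Y_2)=\tau(Y_1)\tau(Y_2)-\tau(Y_3)$, one sees that \eqref{cubic} says that $g$ has the eigenvalues $1$ and $Y_i/Y_j$ $(i\ne j)$. So the pairs $(\rho,k)$ belonging to $y$ correspond to the lifts of $y$. Note that $C(-1)=-k$ and $x^3C(\tau(x))=\Delta$.

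If $k=0$, then $p,q$ lie in a line $\CC a$, and $aF$ is $\Gamma$-stable. If $\Delta=0$, then $b\notin\B(x)$ or $\ell'\perp v$ by Lemma~\ref{lines}(2). So the conditions of the theorem are necessary.

Suppose that $k\Delta\ne0$. Then $(\rho,k)$ determines $(w,b)$ up to $\SL(E)$. The vector $\xi^2$ generates $V$ under $\Gamma$: it generates $S^2F$ under $w$, and then $b(\xi\eta)$ and $b(\eta^2)$ give $pF$ and $qF$. We go through \eqref{red}. A nonzero stable isotropic subspace is orthogonal to $v$ but not to $\ell$. So it contains $\ell'$, contradicting $\Delta\ne0$. The line $\CC v$ is not stable, since $p\ne0$. If $\Gamma\subset\SL(E_1)\cdot\SL(F_1)$, then $w\in\SL(F_1)$, and an eigenvector $a\in E_1$ of $b$ gives a stable isotropic plane $aF_1$. Hence $\Gamma$ is irreducible, and $g$ is regular by Lemma~\ref{scott}.

\subsection{The case $Q_3$}
We solve $X=b_1b_2$ with $X\in\T\cup\bS$ and $b_i\in\fB(x_i,\ell_i)$. Put $z=x_2/x_1$.

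\smallskip\noindent{\it Step 1. If $\ell\perp X\ell$ for some $\ell\in\{\ell_1,\ell_1',\ell_2,\ell_2'\}$, then $\Gamma$ is reducible.}
By symmetry let $\ell=\ell_1$. Then $I(\ell)$ contains an eigenvector $m$ of $X$. For $X\in\bS$ take $m\in I(\ell)\cap I(e_X)$. For $X\in\T$ take $m\in\ell\times X\ell$, or $m\in\ell+X\ell$ if this product is zero. Now $b_2m$ is proportional to $b_1^{-1}m\in\CC m+\ell$. By Lemma~\ref{lines}(3), $\CC m+\CC b_2m$ is $\Gamma$-stable.

\smallskip\noindent{\it Step 2. A normal form.}
Let $\ell_1\not\perp X\ell_1$. We can arrange $\ell_1=\CC\xi^2$ and $X\eta^2=\xi^2$. Then $X\in N\lambda\sigma$ with $\lambda\in\SL(E)$. If $X\in\T$, then $X=\lambda\sigma$ with $\lambda^2=-1$, and the normalization is unique up to $\SL(E)$ and $d(i)$.

If $X\in\bS$, first take $\ell_1=\CC\xi^2$ and $X^{-1}=\sigma n(0,1,a)\sigma^{-1}$ with $a\in E$. This is unique up to $\SL(E)$, and $X^{-1}\xi^2=n(a,-1,0)\eta^2$. Then conjugate by $n(a,-1,0)^{-1}=n(-a,1,a)$. We obtain $X\eta^2=\xi^2$ and $e_X=\CC\,n(-a,1,a)\eta^2$. Whenever $a\in\CC a'$, this $X$ preserves $a'F$ and commutes with the transvections of $E$ along $a'$.

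As $b_1$ runs through $\fB(x_1,\ell_1)$, the element $b_2=b_1^{-1}X$ runs through $Nd(x_1)^{-1}\lambda\sigma$. Let $\ell_2$ be spanned by $y=n(p,r,q)\eta^2$. Then $b_2\ell_2=\ell_2$ requires $D\ne0$, and it then holds for exactly one $b_1$. By \eqref{N}, this $b_2$ acts on $\ell_2$ as $x_1^2D$ and on $I(\ell_2)/\ell_2\simeq E$ as $x_1\lambda H$, where
\[ H(a')=ra'-[p,a']p-D^{-1}[q+rp,a']q. \]
One computes
\[ \det H=D,\qquad\tr H=r(2r^2-3\kappa)/D,\qquad(\tr H)^2-4D=\kappa^2(4\kappa-3r^2)/D^2. \]
Hence
\begin{equation}\label{hol}
b_2\in\fB(x_2,\ell_2)\iff H=z\lambda^{-1}.
\end{equation}
For $X\in\bS$, applying this to $b_1=1$ and $\ell_2=e_X$ gives $\lambda^{-1}(a')=a'-[a,a']a$.

If instead $\ell_2\perp\ell_1$, then $\Gamma$ is reducible. This is clear if $\ell_1\times\ell_2=0$, as $\ell_1+\ell_2$ is then stable. Otherwise, since $b_2\eta^2\in\ell_1$, the line $m=\eta^2\times\ell_2\subset I(\eta^2)$ is mapped by $b_2$ to $\ell_1\times\ell_2\subset I(\xi^2)$. So the $b_2$-stable special plane $m+\ell_2$ is of the form $a'F$, where $a'$ is an eigenvector of $\lambda$. This plane is also $X$-stable.

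\smallskip\noindent{\it Step 3. The solutions of \eqref{hol}.}
An element of $G$ which commutes with $X$ and fixes $\ell_1,\ell_2$ centralizes $\Gamma$, by the uniqueness of $b_1$.

Let $X\in\T$, so that $\tr H=0$. If $r=0$, then $H$ is antidiagonal in the basis $p,q$. The element of $\GL(E)$ with $p\mapsto p$, $q\mapsto-q$ then fixes $\ell_2$ and commutes with $\lambda\sigma$, so $\Gamma$ is reducible. Otherwise
\[ D=z^2,\qquad\kappa=2z^2,\qquad r^2=3z^2,\qquad\lambda=-H/z. \]
The two signs of $r$ are exchanged by $d(i)$. So we get one conjugacy class of triples for each $(x_1,z)$. As $[p,Hp]=\kappa^2/D$ and $[q,Hq]=\kappa^2$, it satisfies
\begin{equation}\label{wT}
(y,Xy)=-2-2D^2-4r^2+2[p,\lambda p]+2[q,\lambda q]=-2(1+z)^4.
\end{equation}

Let $X\in\bS$. If $\kappa=0$, then $p,q,a$ lie in one line by \eqref{hol}, and the transvections along it centralize $\Gamma$. Otherwise $4\kappa=3r^2$, and evaluating \eqref{hol} on the basis $p,q$ shows that it is equivalent to
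\[ D=z^2,\quad r=-2z,\quad\kappa=3z^2,\quad[a,p]=3\zeta,\quad[a,q]=3\zeta^3,\qquad\zeta^2=z. \]
So we get one conjugacy class of triples for each $(x_1,\zeta)$. It satisfies
\begin{equation}\label{wS}
\big(y,\,n(-a,1,a)\eta^2\big)=-2(1-\zeta)^2(1-\zeta+\zeta^2).
\end{equation}

Call the triples in these two families {\it candidates}. Every irreducible triple is a candidate. We have $r^2/D=3$ for $\T$ and $r^2/D=4$ for $\bS$.

\smallskip\noindent{\it Step 4. Reducible candidates.}
Let a candidate with $b_i\in\B(x_i)$ be reducible, and exclude the case $X\in\T$, $x_1^2=x_2^2=-1$. We claim that $\Gamma$ stabilizes a null line, or a special plane containing $\ell_1'$ or $\ell_2'$.

An element centralizing $\Gamma$ lies in $\GL(E)$ and fixes $(p,r,q)$. It is trivial since $r\kappa\ne0$. So no quaternion algebra is stable. A stable special plane orthogonal to $\ell_1$ and $\ell_2$ is orthogonal to $\xi^2,\eta^2,y$. It would be some $a'F$ with $[a',p]=[a',q]=0$, which is impossible. So a stable special plane contains $\ell_1'$ or $\ell_2'$, by Lemma~\ref{lines}(1).

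Finally let $\Gamma\subset\SL_3.2$, so that $X\in\T$. If $b_i\notin\SL_3$, then $x_i^2=-1$. Hence $\Gamma\cap\SL_3$ is generated by $b_1,b_2$ or by one $b_i$ and $Xb_iX$, and it has a null eigenline $m$. Then $m+Xm$ is a stable null line or special plane, or it generates a stable quaternion algebra. This proves the claim.

For generic $x_1,x_2$, determinants exclude both possibilities in the claim. So the generic candidate is irreducible. In general, Lemma~\ref{lines}(1) shows that in both possibilities one of the four lines of Step 1 lies in a stable isotropic subspace. That line satisfies $\ell\perp X\ell$.

\smallskip\noindent{\it Step 5. The four lines.}
The element $b_2$ maps $X^{-1}\ell_1$ to $\ell_1$. By Lemma~\ref{lines}(2) and the symmetry of $r^2/D$, we have $b_2\in\B(x_2)$ and $\ell_2'\not\perp\ell_1$ if and only if $\tau(x_2)+2\ne r^2/D$. For $\T$ this says $\tau(x_2)\ne1$. For $\bS$ it always holds. Consider two operations on a candidate:
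\begin{enumerate}
\item[(a)] if $\tau(x_2)+2\ne r^2/D$, replace $(x_2,\ell_2)$ by $(x_2^{-1},\ell_2')$;
\item[(b)] if $\ell_2\not\perp X\ell_2$, pass to $X^{-1}=b_2^{-1}b_1^{-1}$, with the data $(x_2^{-1},\ell_2)$, $(x_1^{-1},\ell_1)$.
\end{enumerate}
The result is again a candidate: generically by irreducibility, and then always by continuity. Operation (a) replaces $z$ by $(x_1x_2)^{-1}$ and $\zeta$ by $\pm(x_1\zeta)^{-1}$, with a constant sign. The sign is $-$, because (a) is the identity when $x_2=-1$. Operation (b) keeps $z$ and replaces $\zeta$ by $\pm\zeta$. The sign is $+$, because \eqref{wS} is nonzero for the new candidate, so that $\zeta=-1$ cannot go to $\zeta=1$.

Apply \eqref{wT} and \eqref{wS} to a candidate, to its image under (a), and to its image under (b) followed by (a). If the conditions of the theorem hold, we find that $b_i\in\B(x_i)$ and that $\ell\not\perp X\ell$ for all four lines. So the candidate is irreducible by Step 4. Conversely, for an irreducible triple, Steps 1 and 2 show that these operations are defined and that \eqref{wT}, resp.\ \eqref{wS}, is nonzero each time. This gives the conditions.

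\subsection{The case $Q_4$}
Let $(u,w,X,X')$ be the quadruple, with $u\in\U$ and $w=w_v$. If $v\perp\im(u-1)$, then $u$ and $w$ commute and $uw\in\B(\omega)$. The triple $(uw,X,X')$ then generates the same algebraic group, which is reducible by Lemma~\ref{scott}.

Otherwise, as in the case $Q_2$, we can take $w=\sigma n(0,-1,0)$ and $u=n(0,0,q)$. These pairs form one orbit, which is dense in $\U\times\W$. So their centralizer has dimension $2$, and $g=uw$ is regular by Lemma~\ref{scott}. As $u$ lies in the unipotent radical of the stabilizer of $qF$, so does $g_sw^{-1}$, where $g_s$ is the semisimple part of $g$. Thus
\[ g\in\R_\omega:=(\omega\J(3),\omega^{-1}\J(3),1). \]
The centralizer of $g$ is the product of $\langle g_s\rangle$ and a connected unipotent group of dimension $2$. If $g_s$ commuted with $w$, then $g_s=w$, and $w$ would commute with $u$. Hence $g$ has exactly three factorizations $uw$. They are permuted cyclically by conjugation with $g$.

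We claim that the quadruple is irreducible if and only if $(g,X,X')$ is. The only $g$-stable special plane is $qF$, and the only $g$-stable null lines are the two eigenlines in it. All three are stable under $u$ and $w$. No involution commutes with $g$. If $X,X'\in\T$, they invert $g$ and so preserve $qF$. In the other cases, a triple inside $\SL_3.2$ has $X\in\U\cup\W$ and lies in $\SL_3$, where $X$ and $X'$ have a common null eigenline. The claim follows from \eqref{red}.

So there are three times as many quadruples as irreducible triples in $\R_\omega\times\cl(X)\times\cl(X')$. These triples are counted as follows.
\begin{itemize}
\item $(\U,\B(x))$: one if $x^3\ne1$, and none otherwise \cite[Thm.~5.1, $P_1$, nos.~2, 7, 15, and \S5.1]{DR}.
\item $(\T,\bS)$: one \cite[Thm.~1]{DR10}. $(\bS,\bS)$: one \cite[Thm.~5.1, $P_2(19,19,7)$, no.~2]{DR}.
\item $(\W,\A(z))$: one if $z\ne1$, and none otherwise, by $Q_1$.
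\item $(\W,\B(x))$: none by $Q_2$, since the only lift is $(1,\omega,\omega^{-1})$. $(\T,\T)$: none, as just seen.
\end{itemize}
The cited counts concern dense triples. They apply because an irreducible group meeting $\U$ or $\bS$ is dense (see the Appendix).

\subsection{The case $Q_5$}
Let $g=w_{v_1}w_{v_2}w_{v_3}$. As coordinates on $\W^3/\!\!/G\simeq\CC^4$ take
\[ t_i=\tfrac12-\tfrac32(v_j,v_l)\quad(\{i,j,l\}=\{1,2,3\}),\qquad \beta=\tfrac14\Big(3\sum_{i<j}(v_i,v_j)+3\sqrt3\,\varphi(v_1,v_2,v_3)-5\Big). \]
In these coordinates, the trace formulas of Boalch and Paluba \cite[\S4]{BP} state that \eqref{cubic} holds with
\[ \rho=\beta+1,\qquad k=t_1t_2t_3+\sum t_i^2+\beta\sum t_i+\beta^2+\beta-1. \]
Expanding gives $k=-\frac{27}{16}\delta(v_1,v_2,v_3)$. By Lemma~\ref{three}, the irreducible triples correspond bijectively to the points with $k\ne0$.

At such a triple, the maps from $\W^3$ to $\CC^4$ and to $G$ are submersions. The Jacobian of \eqref{cubic} is $6k\ne0$. By Steinberg \cite{St}, $g$ is regular if and only if $\tr g$ and $\tr g^2$ have independent differentials at $g$. So $g$ is non-regular exactly if all $\partial k/\partial t_i$ vanish. Its class then has dimension $10$ by Lemma~\ref{scott}. The differences of these equations are $(t_i-t_j)(t_l-2)=0$. Up to permuting the $t_i$, the solutions are:
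\[
\begin{array}{c|c|c|c|l}
(t_1,t_2,t_3)&\beta&k&\text{roots of }C&\cl(g)\\\hline
(t,t,t)&-t^2-2t&(t-1)(t+1)^3&t,\ t,\ t^2-2&\A(z),\ \tau(z)=t^3-3t\\
(t,2,2),\ t\ne2&-2t-4&3(t+1)^2&t,\ t,\ 2&\B(x),\ \tau(x)=t
\end{array}
\]
The eigenvalues determine $\cl(g)$ unless $t=-2$. There, by continuity, $\rk(g-1)\le4$ in the first line, and $g$ lies in some $\fB(-1,\ell)$ in the second. The condition $k\ne0$ now gives the stated numbers.

\subsection{The case $Q_6$}
Let $(w_1,w_2,X,X')$ be irreducible, with $w_i=w_{v_i}$, and put $b=w_1w_2$. If $X,X'\in\T$, then $(w_1,w_2,Xw_1X,Xw_2X)$ has product $1$. It generates a subgroup of index $\le2$, which is irreducible since $7$ is odd. This contradicts Lemma~\ref{scott}. So let $X'\in\bS$.

If $(v_1,v_2)\ne\pm1$, then $w_1,w_2$ generate an irreducible subgroup of some $\SL(F)$. Then $b\in\B(x)$ with $\tau(x)=\frac12-\frac32(v_1,v_2)$, so $x^3\ne1$. By continuity, $b$ is never regular. Let $\z,\z'\subset\g^b$ be the invariants of $\langle w_1,w_2\rangle$ and of $\langle X,X'\rangle$. By irreducibility and Lemma~\ref{scott},
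\begin{equation}\label{zz}
\z\cap\z'=0,\qquad\dim\z\ge8-\tfrac12\dim\cl(b),\qquad\dim\z'\ge6-\tfrac12\dim\cl(b)\ge1.
\end{equation}
Choose $0\ne\theta\in\z'$ semisimple or nilpotent, with centralizer $Z\ni X,X',b$. If $\theta$ is semisimple, then $Z$ is a Levi subgroup $\GL_2$ with short roots, since it meets $\bS$. If $\theta$ is nilpotent, the reductive quotient $\bar Z$ of $Z$ is $\SL_2$, $S_3$ or trivial \cite[\S13.1]{Car}.

\smallskip\noindent{\it First let $(v_1,v_2)\ne\pm1$.} Then $\z=\mathfrak{sl}(E)$. We have $\theta=\theta_E+\theta_F$, where $\theta_E\in\mathfrak{sl}(E)$ and $\theta_F\ne0$ centralizes $b$ in $\mathfrak{sl}(F)$.

Suppose that $x\ne-1$, and take $b=d(x)$. Then $\theta$ is semisimple. The group $Z$ shares a maximal torus with $\SL(E)\cdot\SL(F)$, and its roots are not those of $\SL(F)$. This determines $Z$ up to $\SL(E)$. On one of its two standard modules, $b$ has the eigenvalues $x,x^2$. Taking determinants gives $X\in\T$ and $x^3=-1$.

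The triples $(w_1,w_2,b^{-1})$ in $\SL(F)$ and $(b,X,X')$ in $Z$ are now irreducible hypergeometric triples of rank $2$. So they exist, and each is unique up to the common torus. The torus acts on them through two independent roots, so we get exactly one quadruple. It is irreducible. Indeed, $v_1$ generates $S^2F$ under the binary tetrahedral group $\langle w_1,w_2\rangle$. Moreover $S^2F$ generates $V$ under $[Z,Z]$, which lies in the closure of $\langle X,X'\rangle$.

Suppose that $x=-1$. Fix the pair $(w_1,w_2)$, which is unique up to conjugation, with $b=d(-1)n(0,1,0)$. Now $\theta$ is nilpotent. We have $\bar Z=\SL(E)$ if $\theta_E=0$, and $\bar Z=S_3$ otherwise. The image of $b$ in $\bar Z$ is the involution $d(-1)$, and that of $X'$ is unipotent. So $X\in\T$ and $X=d(-1)\exp(\theta')$, where $\theta'\in E\otimes S^3F$ commutes with $\theta$. Such vectors have positive weights for $d(\CC^\times)$. Hence
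\[ X=d(-1)n(p,0,q),\qquad X'^{-1}=n(p,1,q+p). \]
If $p=0$, a plane $aF$ is stable. If $p\neq0$, then $X'\in\bS$ if and only if $[p,q]=\frac34$, by \eqref{unip}. This gives one quadruple up to $\SL(E)$. It is irreducible, because $\langle w_1,w_2\rangle$ is dense in $\SL(F)$ and $S^2F$ generates $V$ as in the case $Q_2$.

\smallskip\noindent{\it Now let $(v_1,v_2)=\varepsilon=\pm1$.} We derive a contradiction. The semisimple part of $b$ lies in $\W$ if $\varepsilon=1$ and is trivial if $\varepsilon=-1$. Considering $Z$, resp.\ $\bar Z$, we see that $X\in\T$ would give it even order. So $X\in\bS$. Write $v_2=\varepsilon v_1+\alpha+\beta$, with $\alpha,\beta$ in the two $3$-dimensional eigenspaces of $w_1$. Then $(\alpha,\beta)=0$, and $\z$ is the annihilator of $\alpha$ and $\beta$ in $\mathfrak{sl}_3$.

(i) {\it $\alpha=\beta=0$.} Then $\Gamma=\langle w_1,X\rangle$ is reducible by Lemma~\ref{scott}, since $6+8+12<28$.

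(ii) {\it Exactly one of them, say $\alpha$, is nonzero.} The pair is conjugate to one with $v_1\in\CC\xi\eta$ and $\alpha=\xi^2$. So $w_1,w_2$ lie in a Borel subgroup of $\SL(F)$, and $\dim\z=5$. If $\varepsilon=-1$, then $b\in\bS$ and $\dim\g^b=6$, contradicting \eqref{zz}.

If $\varepsilon=1$, then $b=w_v$ for some $v$, and $\z$ is the annihilator of $\alpha$ in $\g^b\simeq\mathfrak{sl}_3$. By \eqref{zz}, $\z'\alpha$ is the whole eigenspace of $b$ containing $\alpha$. So $\z'$ kills no nonzero vector of the dual eigenspace. It kills the null line $e_X$, which therefore lies in the eigenspace of $\alpha$. Then $X'=(bX)^{-1}$ has an eigenvalue $\ne1$, a contradiction.

(iii) {\it $\alpha,\beta\ne0$.} Then $\z$ has dimension $3$ and consists of nilpotent elements. By \eqref{zz}, $\dim\cl(b)=10$. If $\varepsilon=1$, then $b\in\B(\omega)$ and $\z$ is the set of all nilpotent elements of $\g^b$. So $\theta$ is semisimple and conjugate to a multiple of ${\rm diag}(1,1,-2)\in\mathfrak{sl}_3$. Then $Z$ has long roots, a contradiction.

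If $\varepsilon=-1$, then $b\in\A(1)\cap N(\CC\alpha)$. By \eqref{unip}, the plane $\Pi=\im(b-1)^2$ lies between $\CC\alpha$ and $I(\alpha)$, so it is stable under $w_1,w_2\in\fB(\omega^{\pm1},\CC\alpha)$. Here $\theta$ is nilpotent. Two unipotent elements of $\SL_2$ with unipotent product have a common fixed vector, so $\langle X,X'\rangle$ lies in a maximal unipotent subgroup of $G$. Each of the non-regular elements $b,X,X'$ has a vanishing simple root coordinate. These coordinates are additive, so the same one vanishes for all three. Thus the three lie in the unipotent radical of the stabilizer of a special plane or of a null line $\ell$. In the first case this plane is $\Pi$. In the second, $\ell\subset\Pi\subset I(\ell)$. In both cases $\Pi$ is $\Gamma$-stable, a contradiction.

\smallskip
Together with the Appendix, this proves Thm.~\ref{main}. \qed

\section{Limits of the convolution method}

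By {\it Katz operations} we mean the $\MC_\chi$, rank one twists and M\"obius transformations. Let $\mathcal K$ be the smallest class of irreducible local systems on punctured lines such that:
\begin{itemize}
\item $\mathcal K$ contains those of rank one and is closed under Katz operations, in any rank;
\item $\mathcal K$ contains each irreducible constituent of rank $\le7$ of a rational pullback of a member of rank $\le7$, or of a tensor product of such members and their duals.
\end{itemize}
The constructions in \cite{DR} take place inside $\mathcal K$.

\begin{thm}\label{limits}
\begin{enumerate}
\item There is a unique irreducible $G_2$-local system with local monodromy $\W,\B(-1),\J(7)$. It is $G_2$-rigid with dense monodromy and does not belong to $\mathcal K$.
\item No local system of the case $Q_4$ is obtained from rank one by Katz operations, tensor products, duals, Schur functors and removal of rank one summands, in any rank.
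\end{enumerate}
\end{thm}

\begin{proof}
(1) Existence, uniqueness and density are the case $Q_2$ with $x=-1$ and $Y=(1,1,1)$. Let $\mathcal S$ be the set of all irreducible local systems of rank $7$ which, after a twist, have exactly three singular points, with these Jordan forms. We show that none of the operations defining $\mathcal K$ can enter the orbit of $\mathcal S$ under Katz operations.

Following \cite{CBS}, encode local monodromy by lists of eigenvalues and a vector $\alpha$ in the root lattice of a star-shaped graph, with one leg for each point used. The coefficient of the central simple root $\epsilon_0$ is the rank. Middle convolution acts as the reflection in $\epsilon_0$. The group $W'$ generated by the other simple reflections reorders the lists.

For $\mathcal S$, the multiplicities in decreasing order are $(3,3,1)$, $(2,2,1,1,1)$ and $(1^7)$. So $(\alpha,\epsilon)\le0$ for all simple roots $\epsilon$, and $(\alpha,\epsilon_0)=14-4-5-6=-1$. Along a reduced word no coefficient decreases, and the first reflection in $\epsilon_0$ strictly increases the rank. Therefore only elements of $W'$ lead to rank $\le7$. So every member of rank $\le7$ of the orbit of $\mathcal S$ lies in $\mathcal S$.

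Let $\L\in\mathcal S$. Its algebraic monodromy group contains $\J(7)$ and an element of $\bS$. So the derived group of its identity component is $G_2$, ${\rm SO}_7$ or $\SL_7$. If $\L$ is a constituent of a tensor product of irreducible systems of rank $\le7$, this simple group acts nontrivially on one factor. That factor is then a twist of $\L$ or of its dual, so it lies in $\mathcal S$.

If $\L$ is a constituent of $f^*\L'$ with $\rk\L'\le7$, then $\L=f^*\L'$. Two local monodromies of $\L$ have nontrivial unipotent parts, of different types. They must lie over two distinct points, over which $f$ is totally ramified. So $f$ is unramified elsewhere, and the third singular point is one of $\deg f$ such points. Hence $\deg f=1$ and $\L'\in\mathcal S$.

(2) Let $\Sigma$ be the finite set of points used in a construction. Every system occurring in it is fixed, up to isomorphism, by the pure mapping class group of $(\PP^1,\Sigma)$. This is clear in rank one and is preserved by the tensor operations. It is preserved by $\MC_\chi$, which commutes with the braid group action \cite{DR00}. A Dehn twist about a curve enclosing the first two singular points conjugates $(u,w)$ by $uw$ and fixes $(X,X')$. We saw in the case $Q_4$ that this permutes the three solutions cyclically.
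\end{proof}

\appendix
\section{Monodromy groups which are not dense}

A proper closed irreducible subgroup of $G$ is finite or a principal $\PGL_2$ \cite{Asch}. Neither meets $\U$ or $\bS$, and $\PGL_2$ does not meet $\W$. By Cohen and Wales \cite{CW}, the finite ones lie in $2^3{\cdot}\SL_3(2)$, $\PGL_2(7)$, $\PSL_2(8)$, $\PSL_2(13)$ or $G_2(2)$. Their characters on $V$ show two things. Only $G_2(2)$, whose character is rational, meets $\W$. The only classes $\B(x)$ met by these groups have $\tau(x)\in\{0,1\}$.

In particular, no group in the case $Q_3$ is finite. The elements of $\PGL_2$ in classes $\B(x)$ are those of order $4$ or $5$. The triples of orders $(2,4,5)$ in $\PGL_2$ are dense. So are those of orders $(2,5,5)$ with the last two elements conjugate, while the others of orders $(2,5,5)$ generate $A_5$. By uniqueness this gives exception (2). The rigidity in $G_2$ of these two triangle groups also appears in \cite{LLM}.

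It remains to find the finite groups in $Q_1,Q_2,Q_5$. Such a tuple is quasi-unipotent, is fixed by ${\rm Aut}(\CC)$ up to conjugation, and lies in a compact form of $G$. Conversely, these three properties imply finiteness. Indeed, an irreducible quasi-unipotent $G_2$-rigid tuple has integral traces \cite{KP}. So its traces are bounded rational integers, and an irreducible group with finitely many traces is finite.

{\it The case $Q_1$.} Here $c\in\{-1,0,1\}$. By \eqref{trA} and $\tr g^2\equiv\tr g\bmod2$, the numbers $M,K$ are integers with $K\equiv cM\bmod2$. Compactness means that $v_0,v_1,v_2$ can be chosen real, that is, $M<0$ and \eqref{wallA} is positive. The solutions are
\[ (c,M,K)=(0,-1,0),\ (-1,-1,-1),\ (-1,-2,0),\ (-1,-1,1). \]
They give the four listed values of $y$.

{\it The case $Q_2$.} Here $c=\tau(x)\in\{0,1\}$. Conjugate $b$ to $d(x)$, and let $N_0,N_1,N_2$ be the norms of the components of $v$ in $\CC\xi\eta$, $E\otimes F$ and $\CC\xi^2+\CC\eta^2$. The formula for $\ell'$ in the proof of Lemma~\ref{lines} gives
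\[ N_0=\frac{(2\rho+c)^2}{3(4-c^2)},\qquad N_1=\frac{-4k}{3(2-c)(1+c)},\qquad N_2=\frac{-4C(c)}{3(4-c^2)(1+c)}. \]
With \eqref{cubic}, this shows that $\rho,k$ do not depend on the choice between $x$ and $x^{-1}$. So they are rational, and they are integers because the $Y_i$ are roots of unity. Compactness means $k<0$ and $C(c)<0$. The solutions are $(c,\rho,k)=(0,0,-1),(1,0,-1),(1,-1,-1)$. They give the listed lifts.

{\it The case $Q_5$.} Compactness requires $\delta>0$, that is $k<0$. So we are in the first line of the table, with $-1<t<1$. As $t$ is a rational algebraic integer, $t=0$. Then $(v_i,v_j)=\frac13$ for $i\ne j$, and the $v_i$ can indeed be chosen real.

\begin{thebibliography}{99}
\bibitem{Asch} M. Aschbacher, {\it Chevalley groups of type $G_2$ as the group of a trilinear form}, J. Algebra 109 (1987).
\bibitem{BP} P. Boalch, R. Paluba, {\it Symmetric cubic surfaces and $G_2$ character varieties}, arXiv:1305.6594.
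\bibitem{Car} R. Carter, {\it Finite groups of Lie type}, Wiley, 1985.
\bibitem{CW} A. Cohen, D. Wales, {\it Finite subgroups of $G_2(\CC)$}, Comm. Algebra 11 (1983).
\bibitem{CBS} W. Crawley-Boevey, P. Shaw, {\it Multiplicative preprojective algebras, middle convolution and the Deligne--Simpson problem}, Adv. Math. 201 (2006).
\bibitem{DR00} M. Dettweiler, S. Reiter, {\it An algorithm of Katz and its application to the inverse Galois problem}, J. Symbolic Comput. 30 (2000).
\bibitem{DR06} M. Dettweiler, S. Reiter, {\it On exceptional rigid local systems}, arXiv:math/0609142.
\bibitem{DR10} M. Dettweiler, S. Reiter, {\it Rigid local systems and motives of type $G_2$}, Compos. Math. 146 (2010).
\bibitem{DR} M. Dettweiler, S. Reiter, {\it The classification of orthogonally rigid $G_2$-local systems and related differential operators}, arXiv:1103.5878.
\bibitem{Fae} J. F\ae rgeman, {\it Motivic realization of rigid $G$-local systems on curves and tamely ramified geometric Langlands}, arXiv:2405.18268.
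\bibitem{Katz} N. Katz, {\it Rigid local systems}, Ann. of Math. Studies 139, Princeton, 1996.
\bibitem{KP} C. Klevdal, S. Patrikis, {\it $G$-rigid local systems are integral}, arXiv:2009.07350.
\bibitem{LLM} M. Larsen, A. Lubotzky, C. Marion, {\it Deformation theory and finite simple quotients of triangle groups I}, J. Eur. Math. Soc. 16 (2014).
\bibitem{Sch} G. Schwarz, {\it Representations of simple Lie groups with regular rings of invariants}, Invent. Math. 49 (1978).
\bibitem{Scott} L. Scott, {\it Matrices and cohomology}, Ann. of Math. 105 (1977).
\bibitem{St} R. Steinberg, {\it Regular elements of semisimple algebraic groups}, Publ. Math. IH\'ES 25 (1965).
\end{thebibliography}
\end{document}
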